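\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{prop}{Proposition}
\newtheorem{corr}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\step}[2]{\medskip\noindent{\bf (#1).} {\it #2}\par\medskip\noindent}

\begin{document}

\title{On colorings of space by regions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every $n\geq2$ the chromatic number of $\R^n$ equals the least number of open sets without unit distances whose union is dense. Thus the Hadwiger--Nelson problem, posed for arbitrary colorings, is equivalent to a problem about regions, and topological arguments apply to it directly.

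As an application we show that $\chi(\R^3\times[0,\varepsilon]^6)\geq11$ for every $\varepsilon>0$, even if only the rational points are colored. The previous bound was $10$. The proof also uses a new fact about the unit sphere in $\R^3$: it cannot be covered by six closed sets without unit distances.
\end{abstract}

\medskip
{\bf Keywords:} chromatic number of space, colorings by regions, slices.

\section{Introduction}

Call a subset of Euclidean space \emph{independent} if no two of its points are at distance $1$. A coloring is \emph{proper} if its color classes are independent, and $\chi(X)$ is the least number of colors in a proper coloring of $X$. The Hadwiger--Nelson problem asks for $\chi(\R^2)$. After the work of de Grey~\cite{dG} and of OpenAI~\cite{OA}, the known bounds are the following.

\begin{theorem}
$6\leq\chi(\R^2)\leq7$.
\end{theorem}

The best known colorings are built from solid regions. Lower bounds are also much easier to prove for regions, because one can find places where several colors meet and exclude all these colors at unit distance. An arbitrary color class, even a measurable one, may be dense and have no interior. A point where the closures of several such classes meet excludes nothing.

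\begin{question}\label{Q1}
Can an arbitrary coloring use fewer colors than every coloring by regions?
\end{question}

We show that it cannot, in any dimension, if a coloring by regions means a family of open independent sets with dense union (Theorem~\ref{ThReg}). We do not claim that the regions are locally finite or have regular boundaries.

Kanel-Belov, Voronov and Cherkashin~\cite{KVC} approached the same difficulty by adding infinitesimal dimensions. They studied the \emph{slices} $\R^n\times[0,\varepsilon]^\ell$ and proved that $\chi(\R^2\times[0,\varepsilon]^2)\geq6=3+2+1$. With Strukov~\cite{CKSV} they later obtained $\chi(\R^3\times[0,\varepsilon]^6)\geq10=4+3+2+1$. These sums count the colors that can be made to meet at the vertices of one unit simplex.

\begin{question}\label{Q2}
Does a three-dimensional slice need more colors than this count gives?
\end{question}

We show that it does (Theorem~\ref{ThSlice}).

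\section{Earlier work on chromatic numbers of spaces}

\subsection{Regular colorings of the plane}

Woodall~\cite{W} and Townsend~\cite{To} showed that six colors are needed for a map with Jordan boundaries. Under further restrictions on the map, Thomassen~\cite{Th} and Sokolov and Voronov~\cite{SV} obtained seven. Voronov~\cite{V} proved that seven colors are needed when an arbitrarily short interval of distances is forbidden.

\subsection{Measurable colorings}

Let $\chi_m$ be the chromatic number with Lebesgue measurable classes. Falconer~\cite{F} used density points to prove $\chi_m(\R^2)\geq5$. In 2026 it was found that measurability costs nothing.

\begin{theorem}[\cite{OA} for $n=2$, \cite{KKV} for $n=3$, \cite{D} for $n\geq4$]\label{ThMeas}
$\chi(\R^n)=\chi_m(\R^n)$.
\end{theorem}

Our Theorem~\ref{ThReg} starts from this result and takes the further step from measurable sets to open sets.

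\subsection{Dimension three}

Here $7\leq\chi(\R^3)\leq15$, by \cite{OV,KKV} and \cite{C}. The upper bound persists for sufficiently thin slices, see~\cite{CKSV}. The best general lower bound known to us is $10$, both for slices~\cite{CKSV} and for an arbitrarily short forbidden interval~\cite{P}.

\section{Main results}

\subsection{Colorings by regions}

\begin{theorem}\label{ThReg}
Let $\Omega=\R^n$ with $n\geq2$, or let $\Omega$ be any open subset of $\R^n$ with $n\geq5$. For every $k$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\Omega$ has a proper $k$-coloring.
\item[(b)] There are open independent sets $O_1,\dots,O_k\subset\Omega$ whose union is dense in $\Omega$.
\item[(c)] $\Omega$ is the union of relatively closed sets $C_1,\dots,C_k$ such that no point of $C_i$ is at distance $1$ from an interior point of $C_i$.
\item[(d)] $\Omega$ has a proper $k$-coloring that is locally constant on a dense open set.
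\end{enumerate}
For $n\geq5$ these are also equivalent to the existence of a proper $k$-coloring of $\Omega\cap\Q^n$.
\end{theorem}

In particular, $\R^n$ has an optimal coloring whose classes have the Baire property. Condition (c) shows precisely what separates the Hadwiger--Nelson problem from its version for closed independent sets: two \emph{boundary} points of one color may be at distance $1$.

Let $\sigma$ be the normalized measure on the unit sphere. For a Borel set $A$ put $g_A(x)=\sigma\{e: x+e\in A\}$. By Fubini's theorem,
\begin{equation}\label{sym}
\int_B g_A=\int_A g_B .
\end{equation}

\begin{definition}
A \emph{weak $k$-coloring} of an open set $\Omega$ consists of Borel sets $A_1,\dots,A_k\subset\Omega$, possibly overlapping, that cover almost all of $\Omega$ and satisfy $\int_{A_i}g_{A_i}=0$.
\end{definition}

The main step towards Theorem~\ref{ThReg} is the following.

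\begin{lemma}\label{LBall}
Let $A_1,\dots,A_k$ be a weak coloring of an open set $\Omega\subset\R^n$, $n\geq2$. Then every ball $B\subset\Omega$ contains a ball $B'$ such that $\int_{B'}g_{A_i}=0$ for some $i$.
\end{lemma}

Proper colorings of $\R^n$ with all classes dense do exist~\cite{DV}. By Lemma~\ref{LBall}, however, the classes of a measurable proper coloring cannot all have positive measure in every ball.

\subsection{Chromatic numbers of three-dimensional slices}

\begin{theorem}\label{ThSlice}
For every $\varepsilon>0$,
$$\chi(\R^3\times[0,\varepsilon]^6)\ \geq\ \chi\big((\R^3\times[0,\varepsilon]^6)\cap\Q^9\big)\ \geq\ 11 .$$
\end{theorem}

Theorem~\ref{ThReg} reduces this to a statement about the sphere.

\begin{theorem}\label{ThSphere}
The unit sphere $S^2\subset\R^3$ cannot be covered by six closed independent sets.
\end{theorem}

\begin{corr}\label{Cor}
The space $\R^3$ cannot be covered by ten closed independent sets. For every $\varepsilon>0$, a coloring of $\R^3$ with no monochromatic distance in $[1-\varepsilon,1+\varepsilon]$ uses at least $11$ colors.
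\end{corr}

\section{Proofs}

We write $B(x,\rho)$ for an open ball and $S(x)$ for the unit sphere with center $x$.

\subsection{Proof of Lemma~\ref{LBall}}

Put $g_i=g_{A_i}$ and $P_i=\{g_i>0\}$. Suppose that $\int_{B'}g_i>0$ for every $i$ and every ball $B'\subset B$. We prove by induction on $j$ that
$$W_j=B\cap P_1\cap\dots\cap P_j$$
has positive measure. For $j=k$ this is a contradiction, since $g_i=0$ almost everywhere on $A_i$. The case $j=0$ is trivial. Assume the claim for some $j<k$.

Let $G_i$ be the set of $z\in A_i$ such that almost all of $S(z)$ lies in $P_i$. By \eqref{sym}, applied to $A_i$ and the complement of $P_i$, the set $A_i\setminus G_i$ is null. Let $G_i^*$ be the set of $z\in G_i$ that are one-dimensional density points of $G_i$ along each coordinate line through $z$. By the density theorem and Fubini's theorem, $A_i\setminus G_i^*$ is null too. A null set meets almost every unit sphere in a set of surface measure zero. Hence we can fix $x\in W_j$ such that $G_i^*\cap S(x)$ has positive surface measure for all $i\leq j$.

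Take $z\in G_i^*\cap S(x)$ and a coordinate vector $v$ not orthogonal to $z-x$. Near $x$ the equation
$$|y-z-t\,v|=1$$
defines a smooth function $t=t(y)$ with $t(x)=0$. Its gradient at $x$ is a nonzero multiple of $z-x$. The set $E=\{t: z+tv\in G_i\}$ has density $1$ at $0$. The level sets of $t(y)$ are pieces of the spheres $S(z+tv)$. So, by the definition of $G_i$, almost every $y$ near $x$ with $t(y)\in E$ belongs to $P_i$.

For each $i\leq j$ carry this out for two points $z$ such that the vectors $z-x$ are linearly independent. We obtain functions $t_{i1},t_{i2}$ and sets $E_{i1},E_{i2}$. For small $\rho$ the set
$$V=\{y\in B(x,2\rho):\ \text{for each } i\leq j,\ \ t_{i1}(y)\in E_{i1}\ \text{ or }\ t_{i2}(y)\in E_{i2}\}$$
is contained in $W_j$ up to a null set.

We claim that for small $\rho$ \emph{every} unit sphere $\Sigma$ meeting $B(x,\rho)$ meets $V$ in positive surface measure. Choose $y_0\in\Sigma\cap B(x,\rho)$. Write a piece of $\Sigma$ as a graph over the disc of radius $\rho/2$ about $y_0$ in the tangent hyperplane. Since $\nabla t_{i1}(x)$ and $\nabla t_{i2}(x)$ are linearly independent, one of them, say the first, has a projection of length at least $c$ on this hyperplane. Here $c>0$ does not depend on $\Sigma$ or $\rho$. Along every chord of the disc parallel to this projection, $t_{i1}$ has derivative at least $c/2$ and takes values $O(\rho)$. Therefore $t_{i1}\in E_{i1}$ on all but a fraction $o(1)$ of the disc, uniformly in $\Sigma$ as $\rho\to0$. Summing these fractions over $i\leq j$ proves the claim.

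Thus $g_V(z)>0$ whenever $g_{B(x,\rho)}(z)>0$. By our assumption and \eqref{sym}, the latter holds on a subset of $A_{j+1}$ of positive measure. Hence
$$\int_V g_{j+1}=\int_{A_{j+1}}g_V>0,$$
and $W_{j+1}$ has positive measure. \qed

\subsection{From rational points to weak colorings}

Theorem~\ref{ThMeas} concerns the whole space, and we need a version for open subsets. For $\Omega=\R^n$ the next lemma follows from the work of Davies~\cite{D}, who also uses lattice points on spheres.

\begin{lemma}\label{LRat}
Let $\Omega\subset\R^n$ be open, $n\geq5$. If $\Omega\cap\Q^n$ has a proper $k$-coloring, then $\Omega$ has a weak $k$-coloring.
\end{lemma}

We use a standard consequence of the circle method.

\begin{prop}[Magyar~\cite{M}; see also \cite{MSW,LM}]\label{PMag}
Let $n\geq5$. For a positive integer $M$ let $\sigma_M$ be the uniform probability measure on $\{x\in\Z^n:|x|=M\}$. For every $\eta>0$ there are an integer $q\geq1$ and a number $L$ such that, for all large $M$,
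$$|\widehat{\sigma_M}(\xi)|\leq\eta\qquad\text{whenever}\qquad\operatorname{dist}(\xi,q^{-1}\Z^n)>L/M.$$
Moreover, $\widehat{\sigma_M}(\zeta/M)\to\widehat\sigma(\zeta)$ as $M\to\infty$, for every $\zeta\in\R^n$.
\end{prop}

\begin{proof}[Proof of Lemma~\ref{LRat}]
It suffices to find measurable $f_1,\dots,f_k\geq0$ with sum $1$ on $\Omega$ and
$$I(f):=\sum_i\int f_i\,(f_i*\sigma)=0,$$
since we can then take $A_i=\Omega\cap\{f_i>0\}$. As $\widehat\sigma$ vanishes at infinity, convolution with $\sigma$ is a compact operator on $L^2$ of any cube. So $I$ is continuous under weak convergence of functions supported in a fixed cube. By exhaustion we may therefore assume that $\Omega$ lies in a cube, of volume $V$ say. For the same reason it is enough to make $I(f)$ arbitrarily small.

For $x\in\Z^n$ let $f^N(x)\in\R^k$ be the basis vector indexed by the color of $x/N$, or $0$ if $x/N\notin\Omega$. Let $N$ run through a subsequence of the factorials along which, for every modulus $Q$ and residue $a\in(\Z/Q\Z)^n$, there is a weak limit
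$$(Q/N)^n\sum_{x\equiv a\ (Q)}f^N(x)\,\delta_{x/N}\ \longrightarrow\ f^{Q,a}(y)\,dy .$$
The coordinates of $f^{Q,a}$ are nonnegative. Their sum is at most $1$ and equals $1$ on $\Omega$. Also $f^{Q,a}$ is the average of $f^{Qq,a+Qb}$ over $b\in(\Z/q\Z)^n$. Let $\mathcal E(Q)\leq V$ be the average of $\|f^{Q,a}\|_2^2$ over $a$.

Given $\eta$, take $q$ and $L$ from Proposition~\ref{PMag}, with $L$ so large that $|\widehat\sigma(\zeta)|\leq\eta$ for $|\zeta|>L$. Choose $Q$ with $\mathcal E(Q)>\sup\mathcal E-\eta$. Then $\mathcal E(Qq)-\mathcal E(Q)<\eta$. Hence for some $a$ the average of $\|f^{Qq,a+Qb}-f^{Q,a}\|_2^2$ over $b$ is less than $\eta$. For $r\in(\Z/q\Z)^n$ put
$$h_r=q^{-n}\sum_b e^{-2\pi i\,b\cdot r/q}f^{Qq,a+Qb}.$$
Then $h_0=f^{Q,a}$, and $\sum_{r\neq0}\|h_r\|_2^2<\eta$ by Parseval's identity.

Let $M=N/Q$ and $F(x)=f^N(a+Qx)$. Since the coloring is proper,
$$M^{-n}\int_{\R^n/\Z^n}|\widehat F(\xi)|^2\,\widehat{\sigma_M}(\xi)\,d\xi=0 .$$
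The frequencies farther than $L/M$ from $q^{-1}\Z^n$ contribute at most $\eta(V+o(1))$ in absolute value. The others have the form $r/q+\zeta/M$ with $|\zeta|\leq L$, and there $M^{-n}\widehat F$ converges boundedly to $\widehat{h_r}(\zeta)$. In the limit,
$$\Big|\int_{|\zeta|\leq L}|\widehat{h_0}|^2\,\widehat\sigma\Big|\leq\eta V+\eta .$$
Hence $I(h_0)\leq\eta(2V+1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{ThReg}}

Suppose that (a) holds, or that $n\geq5$ and $\Omega\cap\Q^n$ is $k$-colorable. By Theorem~\ref{ThMeas} or Lemma~\ref{LRat}, there is a weak $k$-coloring of $\Omega$. Enumerate a countable base of $\Omega$ consisting of balls of diameter less than $1$. For each of them in turn, apply Lemma~\ref{LBall} to the current weak coloring, and add the resulting ball $B'$ to the corresponding set $A_i$. By \eqref{sym} we again have a weak coloring.

Let $O_i$ be the union of the balls added to $A_i$. The union of the $O_i$ is dense. If two points of $O_i$ were at distance $1$, the two balls containing them would have made $\int_{A_i}g_{A_i}$ positive after finitely many steps. So (b) holds.

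Given (b), let $C_i$ be the closure of $O_i$ in $\Omega$. Suppose $|x-y|=1$, where $x\in C_i$ and $y$ is interior to $C_i$. A small translation of the pair moves $x$ into $O_i$. A second, smaller one moves $y$ into $O_i$ as well, which is impossible. So (c) holds. Conversely, the interiors of the sets of a finite closed cover have dense union, so (c) implies (b).

Given (b), make the $O_i$ disjoint by removing from each the closures of the earlier ones. Their union stays dense. Allow a point $x$ the colors $i$ with $x\in\overline{O_i}$. Any finite set $X\subset\Omega$ has arbitrarily small translates $X+v$ inside $\bigcup O_i$. Giving $x$ the color of $x+v$ colors $X$ properly, and with allowed colors if $v$ is small. By the compactness argument of de Bruijn and Erd\H{o}s~\cite{BE}, all of $\Omega$ has a proper coloring with allowed colors. It equals $i$ on $O_i$, which gives (d). Finally, (d) implies (a) and the statement on rational points. \qed

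\subsection{Proof of Theorem~\ref{ThSphere}}

The idea of studying winding numbers on the circle around a three-colored point, and of comparing two such circles, comes from Voronov's planar proof~\cite{V}. On the sphere the winding number $2$ becomes possible. To exclude it we examine the two boundary curves of the three-colored ring that contains the circle.

In this subsection $d$ is the angular distance, so that the forbidden distance is $60^\circ$. Two points are \emph{near} if $d<60^\circ$ and \emph{far} if $d>60^\circ$. Let $D(u)$ be the open cap of radius $60^\circ$ about $u$, and let $C(u)$ be its boundary circle.

Suppose that six closed independent sets cover $S^2$. By compactness they avoid an interval of distances around $60^\circ$. Take a sufficiently fine triangulation, projected radially from an inscribed polytope. Color each vertex by a set that contains it. Then
\begin{equation}\label{strict}
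\text{closed triangles containing two points at distance $60^\circ$ have no color in common.}
\end{equation}
The coloring defines a simplicial map $p=(p_1,\dots,p_6)$ to the simplex whose vertices are the colors. Let $c(y)=\{i:p_i(y)>0\}$. A \emph{node} is the barycenter of a triangle with three different colors, and its \emph{type} is the set of these colors.

For a triple $T$ of colors, identify the boundary of the corresponding face of the simplex with $\R/\Z$, with vertices at $0,\frac13,\frac23$. If $c(y)\cap T$ has one or two elements, normalizing $(p_i(y))_{i\in T}$ gives a point of $\R/\Z$. We call it the \emph{$T$-phase} of $y$. By \eqref{strict},
\begin{equation}\label{phase}
\text{the $T$-phases of two points at distance $60^\circ$, if defined, differ by an element of $[\tfrac13,\tfrac23]$.}
\end{equation}

\step{i}{Nodes exist. Nodes of complementary types are more than $120^\circ$ apart.}
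The components of the closed sets $\{p_i=\max_j p_j\}$ have diameter less than $60^\circ$. So none of them joins opposite sides of a face of the spherical cube. By Lebesgue's covering theorem three of them have a common point, and this point is a node. If $u,v$ have complementary types and $d(u,v)\leq120^\circ$, then $C(u)$ meets $C(v)$ at a point that can have no color.

\medskip

Fix a node $u$ of type $T$, and let $T'$ be the complementary triple. Write $\varphi$ for the $T$-phase and $\psi$ for the $T'$-phase. Let $\lambda\in\R/\Z$ be the longitude about $u$. A point with longitude $\lambda$ at distance $s\in(0,120^\circ]$ from $u$ is at distance $60^\circ$ from the points of $C(u)$ with longitudes $\lambda\pm\beta(s)$, where
$$\cos2\pi\beta(s)=\tan(s/2)/\sqrt3 .$$
Thus $\beta(120^\circ)=0$, and $\alpha:=\beta(60^\circ)=\frac1{2\pi}\arccos\frac13$ satisfies $\frac16<\alpha<\frac15$.

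Only colors of $T'$ occur on $C(u)$. Hence a point at distance $s\in(0,120^\circ]$ from $u$ cannot carry all three colors of $T'$. In particular $\psi$ is defined on $C(u)$. Lift it to a function $\Psi:\R\to\R$ of the longitude, with $\Psi(\lambda+1)=\Psi(\lambda)+w$. By \eqref{phase} there is an integer $m$ such that
\begin{equation}\label{m}
m+\tfrac13\leq\Psi(\lambda+\alpha)-\Psi(\lambda)\leq m+\tfrac23\qquad\text{for all }\lambda .
\end{equation}
Reversing $\psi$ if necessary, we assume $m\geq0$. Integration over a period gives $m+\frac13\leq w\alpha\leq m+\frac23$. Therefore
\begin{equation}\label{w}
w>5m+\tfrac53,\qquad\text{and}\qquad w\leq3\ \text{ if }\ m=0 .
\end{equation}
Let $R$ be the component of $\{\sum_{i\in T}p_i\leq\frac12\}$ that contains $C(u)$. It is a compact surface with polygonal boundary, and $u\notin R$.

\step{ii}{Every point of $R$ is less than $120^\circ$ from $u$. Two nodes of the same type at distance at most $120^\circ$ are near.}
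Suppose that a path $x(t)$ in $R$ starts on $C(u)$ and reaches distance $120^\circ$ from $u$, and stop it there. The phase $\psi$ is defined along the path. Lift it to $\widetilde\psi(t)$ and the longitude to $\lambda(t)$, with $\widetilde\psi(0)=\Psi(\lambda(0))$. Put $s(t)=d(u,x(t))$. By \eqref{phase}, the two continuous functions
$$\Psi\big(\lambda(t)\pm\beta(s(t))\big)-\widetilde\psi(t)$$
never take integer values. At the start their integer parts are $m$ and $-m-1$, by \eqref{m}. At the end they coincide. This is a contradiction.

If $v$ has type $T$ and $60^\circ\leq d(u,v)\leq120^\circ$, then $C(v)$ meets $C(u)$ and therefore lies in $R$. But it contains a point at least $120^\circ$ from $u$. Since $u$ was an arbitrary node, the second assertion holds for every type.

\step{iii}{Let $b,c\in T'$ be distinct. At least two of the three types $\{i,b,c\}$, $i\in T$, occur among the nodes in $D(u)$. If only two occur, then $m=0$.}
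In each triangle with color set $\{b,c\}$, join the midpoints of its two $bc$-edges. In each three-colored triangle with a $bc$-edge, join the midpoint of that edge to the node. These segments form disjoint closed curves and arcs, which we call \emph{tracks}. The arcs end at nodes. Orient all tracks with $b$ on the same side.

Every point of a track carries the color $b$. Hence each track has diameter less than $60^\circ$. For two tracks, either all pairs of their points are near or all are far.

The tracks cross $C(u)$ where $\psi$ passes the midpoint of the side $bc$. So, with a suitable sign convention, their intersection numbers with $C(u)$ add up to $w$. Call a track \emph{essential} if its intersection number is nonzero, that is, if exactly one of its ends lies in $D(u)$. By (i) this end has type $\{i,b,c\}$ with $i\in T$. Group the essential tracks into classes according to $i$. By (ii), tracks in one class are near each other.

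Let $z$ be a point of a track on $C(u)$, with longitude $\lambda$. The points of $C(u)$ with longitudes $\lambda\pm\alpha$ carry only the third color of $T'$. Thus $\Psi(\lambda\pm\alpha)=\Psi(\lambda)\pm(m+\frac12)$. Counting crossings on the arc $C(u)\cap D(z)$, we find:
\begin{equation}\label{count}
\text{the intersection numbers of the essential tracks near $z$ add up to } 2m+1 .
\end{equation}
There is at least one class, because $w\neq0$. With only one class, \eqref{count} would give $w=2m+1$, contrary to \eqref{w}.

Suppose that there are exactly two classes. If each contains a track far from the whole other class, then \eqref{count} gives $w=4m+2$, and $m=0$ by \eqref{w}. Otherwise every track of one class is near some track of the other. Then all essential tracks meet $C(u)$ inside an interval of longitudes of length less than $2\alpha$. Since $5\alpha<1$, some interval of length $\alpha$ is far from all essential tracks. If $m\geq1$, then $\Psi$ increases by more than $1$ on that interval. So the interval contains a point of a track, and this contradicts \eqref{count}.

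\medskip

Let $\Gamma_0$ and $\Gamma_1$ be the boundaries of the components of $S^2\setminus R$ that contain $u$ and $-u$, respectively. They are simple closed polygons separating $u$ from $-u$. Orient them so that $\lambda$ has degree $1$. We have $\Gamma_0\subset D(u)$, and by (ii) the curve $\Gamma_1$ lies in the band $60^\circ<d(u,\cdot)<120^\circ$. The phase $\psi$ is defined on all of $R$. Both phases are defined on $\partial R$, since a point has at most three colors. Let $q_j$ be the degree of $\varphi$ on $\Gamma_j$.

\step{iv}{$q_0=q_1$.}
Let $\kappa:\R/\Z\to\R/\Z$ be an odd continuous map of degree one that sends $[\frac13,\frac23]$ to $\frac12$, obtained by collapsing this interval. Define $\Theta:R\times R\to\R/\Z$ by
$$\Theta(x,y)=\kappa(\psi(y)-\psi(x))\ \text{ for near pairs},\qquad\Theta(x,y)=\tfrac12\ \text{ otherwise}.$$
By \eqref{phase} it is continuous, and $\Theta(y,x)=-\Theta(x,y)$. For a loop $\gamma$ in $R$, let $\nu(\gamma)$ be the degree of $\Theta(x,\cdot)$ on $\gamma$. It does not depend on $x$, because $R$ is connected. Taking $x\in C(u)$ and using \eqref{m}, we get $\nu(C(u))=2m+1$.

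For $y\in\Gamma_j$ let $y^*$ be the point of $C(u)$ with the opposite longitude. It is far from $y$. So $\Theta$ is constant on the loop $y\mapsto(y^*,y)$, where its degree is $\nu(\Gamma_j)-\nu(C(u))$. Hence $\nu(\Gamma_j)=2m+1$.

On the torus $\Gamma_0\times\Gamma_1$, the map $\Theta$ thus has bidegree $(2m+1)(-1,1)$. The map $\Lambda(x,y)=\lambda(y)-\lambda(x)$ has bidegree $(-1,1)$. Define two more continuous maps on this torus. Let $\Theta_1$ equal $\kappa(\varphi(y)-\varphi(x))$ on near pairs and $\frac12$ elsewhere. Let $\Theta_2$ equal $\kappa(\varphi(y)-\varphi(x))$ on far pairs and $\frac12$ elsewhere. Then $\Theta_1+\Theta_2$ has bidegree $(-q_0,q_1)$.

Pairs with opposite longitudes are far, so $(\Lambda,\Theta_1)$ omits the value $(\frac12,0)$. The map $(\Theta,\Theta_2)$ omits $(0,0)$. A map between two-dimensional tori that omits a value has degree zero, and its degree is the determinant of the two bidegrees. Hence the bidegrees of $\Theta_1$ and $\Theta_2$ are multiples of $(-1,1)$, and $q_0=q_1$.

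\step{v}{$|q_1|\geq2$.}
Points of the band are at least $\sqrt3/2$ from the axis through $u$. So two of them at distance at most $60^\circ$ differ in longitude by at most $\alpha$.

Parametrize $\Gamma_1$ by $t\in\R/\Z$. Lift the longitude and the phase $\varphi$ to real functions $\lambda(t)$ and $\Phi(t)$ of $t\in\R$. The function $\Phi-q_1\lambda$ is periodic, hence bounded. In the cylinder $\R^2/\Z(1,1)$ consider the pairs $(t,t')$ with $|\lambda(t')-\lambda(t)|\leq\alpha$ whose points are at most $60^\circ$ apart. They form a compact neighborhood of the diagonal. Its frontier consists of pairs at distance exactly $60^\circ$, and separates the two ends of the cylinder. The frontier is semialgebraic, hence triangulable, so it contains a noncontractible loop.

On this loop $\Phi(t')-\Phi(t)$ avoids $(-\frac13,\frac13)$, by \eqref{phase}, and so has constant sign. Exchanging the coordinates if necessary, we conclude that for every $t$ there is $t'$ with
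$$\Phi(t')\geq\Phi(t)+\tfrac13,\qquad|\lambda(t')-\lambda(t)|\leq\alpha .$$
Iterating this and using the boundedness of $\Phi-q_1\lambda$, we get $|q_1|\alpha\geq\frac13$. Thus $|q_1|\geq2$.

\step{vi}{These conclusions are incompatible.}
Since $q_0\neq0$, the phase $\varphi$ on $\Gamma_0$ passes through all three sides of $T$. So for each $i\in T$ the curve $\Gamma_0$ crosses a triangle with colors $(T\setminus\{i\})\cup\{i'\}$, for some $i'\in T'$. By \eqref{strict} this triangle lies in $D(u)$. By (i), the complementary type $\{i\}\cup(T'\setminus\{i'\})$ does not occur in $D(u)$.

By (iii), each pair of colors of $T'$ has at most one absent type. Hence $i\mapsto i'$ is a bijection, and the other six types with two colors of $T'$ do occur in $D(u)$. Their complements therefore do not. Also $m=0$ by (iii), so $w\leq3$.

Write $T=\{1,2,3\}$. The map $(\varphi,\psi)$ sends $\Gamma_0$ into the $3\times3$ grid on the torus. An edge of this grid can be used only if the corresponding type occurs in $D(u)$. The nine available edges form the single cycle
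$$(1,1'),\ (1,2'),\ (3,2'),\ (3,3'),\ (3,1'),\ (2,1'),\ (2,2'),\ (2,3'),\ (1,3').$$
It winds once in the first coordinate and twice in the second. So the degree of $\psi$ on $\Gamma_0$ is $\pm2q_0$. On the other hand, this degree equals $w$. To see this, compare $\psi$ at a point of $\Gamma_0$ with $\psi$ at the point of $C(u)$ with longitude $\lambda+\beta(s)$, and use \eqref{phase}. By (iv) and (v) we obtain $w=2|q_0|\geq4$, a contradiction. \qed

\subsection{Proof of Corollary~\ref{Cor}}

In any proper coloring of $\R^3$ with finitely many colors, the closures of some four classes have a common point~\cite{KVC}. So if ten closed independent sets cover $\R^3$, some point $x$ lies in four of them. The other six cover $S(x)$, contrary to Theorem~\ref{ThSphere}. For the second statement, take the closures of the color classes. \qed

\subsection{Proof of Theorem~\ref{ThSlice}}

We first record a spectral estimate, which is where the six small dimensions are needed.

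\begin{prop}\label{PFib}
There is $\gamma>0$ such that, for any measurable $E,E'\subset S^5$ of normalized measure at least $\frac16$ and any $|a|\leq\gamma$, there are $v\in E$ and $v'\in E'$ with $\langle v,v'\rangle=a$.
\end{prop}

\begin{proof}
Let $T_a$ average a function over the points at inner product $a$ from a given point. Its eigenvalue on the harmonics of degree $j$ is the normalized Gegenbauer polynomial $P_j(a)$. These polynomials tend to zero uniformly on $[-\frac12,\frac12]$, so $\|T_a-T_0\|\to0$ as $a\to0$. We have $P_j(0)=0$ for odd $j$, and $|P_{2l}(0)|=\prod_{i=1}^l\frac{2i-1}{2i+3}$. Thus $|P_2(0)|=\frac15$, and $|P_j(0)|\leq\frac3{35}$ for all other $j\geq1$.

We may assume that both measures equal $\frac16$. The functions of the form $f=1_E-\frac16$ have $\|f\|_2^2=\frac5{36}$. They form a bounded closed subset of $L^2$ that is disjoint from the finite-dimensional space of quadratic harmonics. Hence they stay at a positive distance from that space. So $\|T_0f\|_2\leq(\frac15-\delta)\|f\|_2$ for an absolute constant $\delta>0$. For small $|a|$ it follows that
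$$\langle T_a1_E,1_{E'}\rangle\geq\tfrac1{36}-\big(\tfrac15-\tfrac\delta2\big)\tfrac5{36}>0 .\qedhere$$
\end{proof}

Let $\Omega=\R^3\times(0,\varepsilon)^6$, and suppose that its rational points have a proper $10$-coloring. Take $O_1,\dots,O_{10}$ from Theorem~\ref{ThReg}, and let $C_i$ be the closure of $O_i$ in $\Omega$.

\step{i}{If a connected set $K\subset C_i$ has points at distance less than $1$ and greater than $1$ from $y$, then $y\notin C_i$. In particular, $K$ has diameter at most $1$.}
The condition on $y$ is open. So if it held at a point of $C_i$, it would hold at a point of $O_i$. By connectedness, that point would be at distance exactly $1$ from a point of $K$, contrary to condition (c).

\step{ii}{Some four of the sets $C_i$ contain a common continuum $\{x\}\times K$ with more than one point, where $x\in\R^3$.}
We use standard facts of dimension theory~\cite{HW}. Let $J\subset(0,\varepsilon)^6$ be a closed four-dimensional cube with center $o$, and put $Y=[-3,3]^3\times J$. Let $Z\subset Y$ be the compact set of points lying in at least four of the $C_i$.

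Suppose that the assertion fails. A compact set containing no nontrivial continuum is at most zero-dimensional, and so is a finite union of such sets. Hence all fibers of the projection $Z\to[-3,3]^3$ have dimension at most $0$. By Hurewicz's theorem on dimension-lowering maps, $\dim Z\leq3$. A map from such a space to $\R^4$ has no stable values. So there is a continuous map $h:Y\to\R^4$, as close as we like to the projection onto $J$, with $h\neq o$ on $Z$. Put $M=h^{-1}(o)$.

By (i) and compactness, each $C_i\cap Y$ splits into finitely many disjoint compact pieces of diameter less than $2$. No point of $M$ lies in more than three pieces. Enlarge the pieces slightly to an open cover of $M$ with the same two properties, and take a subordinate partition of unity. Use it to average points of $\R^3$, one chosen from the projection of each piece. This gives a map $f:M\to\R^3$ within distance $2$ of the projection. Its image lies in finitely many triangles, so it omits a point $a$ with $|a|<1$.

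Extend $f$ to $Y$, still within distance $2$ of the projection. By the Poincar\'e--Miranda theorem, $(f,h)$ takes the value $(a,o)$ somewhere in $Y$. That point lies in $M$, a contradiction.

\step{iii}{A two-dimensional sphere is covered by six closed sets that avoid the angle $60^\circ$.}
Let the four colors in (ii) be $7,\dots,10$, and put $U=\Omega\setminus(C_7\cup\dots\cup C_{10})$. Take distinct $u,u'\in K$, and define
$$X(s,t)=\{(y,v)\in\R^3\times\R^6:\ |y-x|=s,\ |v-u|=t\}.$$
Choose a small $t_0>0$ with $3t_0<|u-u'|$, and put $s_0=\sqrt{1-2t_0^2}$. Every point of $X(s_0,t_0)$ is at squared distance $1-t_0^2$ from $(x,u)$, and at squared distance more than $1+2t_0^2$ from $(x,u')$. By (i), the compact set $X(s_0,t_0)$ lies in the open set $U$.

The sets $O_i\cap U$, $i\leq6$, have dense union in $U$. So $U$ is $6$-colorable by Theorem~\ref{ThReg}, and it has a weak $6$-coloring by Lemma~\ref{LRat}. As in~\cite{F}, replace each class by its set of density points. The new classes are independent. Indeed, the unit pairs joining the $\rho$-neighborhoods of two points at distance $1$ have measure of order $\rho^{17}$. If both points are density points of a class, the pairs with an end outside that class have measure $o(\rho^9)\,O(\rho^8)$.

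By Fubini's theorem there are $(s,t)$, arbitrarily close to $(s_0,t_0)$, such that the six classes cover almost all of $X(s,t)$. For almost every $y$ on the sphere $|y-x|=s$, some class occupies at least $\frac16$ of the fiber $\{y\}\times\{|v-u|=t\}$. Label $y$ by such a class. By Proposition~\ref{PFib}, two points $y,y'$ with the same label satisfy
$$\big|\,|y-y'|^2-(1-2t^2)\,\big|>2\gamma t^2 .$$
If $(s,t)$ is close enough to $(s_0,t_0)$, then $|s^2-(1-2t^2)|<\gamma t^2$. So the closures of the six label classes cover the sphere of radius $s$ and avoid the distance $s$.

\medskip

After rescaling, (iii) contradicts Theorem~\ref{ThSphere}. \qed

\section{Conclusion and questions for further research}

We have shown that $\chi(\R^n)$ is determined by colorings with open regions, and that $\chi(\R^3\times[0,\varepsilon]^6)\geq11$. Since $\chi(\Q^3)=2$, the chromatic number of the corresponding rational slice jumps by at least $9$ at $\varepsilon=0$. So the discrete continuity asked about in~\cite{KVC}, understood as the absence of jumps larger than one, fails over $\Q$ at that point.

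We have not determined $\chi(\R^2)$. By Theorem~\ref{ThReg}, it equals $6$ if and only if six closed sets cover the plane so that every unit distance within one of them joins two of its boundary points. The configurations we cannot exclude are points where four or more regions meet and which are centers of unit circular arcs in the boundaries.

Can the regions in Theorem~\ref{ThReg} be chosen with boundaries of measure zero, or so that they form a locally finite map?

Finally, it is natural to ask whether one infinitesimal dimension is enough in Theorem~\ref{ThSlice}, and whether seven closed independent sets can cover the unit sphere. If they cannot, the proof of Corollary~\ref{Cor} gives $12$ in place of $11$.

\end{document}
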